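\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\epsilon}

\title[Relative formality and the anomaly]
{A symmetric relative formality theorem and the anomaly of
coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative formality theorem of Cattaneo and Felder quantises a
coisotropic submanifold as an $A_\infty$-algebra with curvature
$O(\e^2)$. We show that the $L_\infty$-quasiisomorphism can be made
equivariant under the reversal of arguments. The curvature is then odd
in $\e$ and of order $\e^3$. We prove that the exponent $3$ is optimal,
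among all quantisations, in every codimension greater than one. Thus the
anomaly cannot be removed in general. We give a polynomial example of a
coisotropic plane in $\R^4$ which is a module over no star-product. We
also answer a question of Willwacher by constructing a Poisson structure
on $\R^{33}$ with a zero at which no star-product has a character.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{CF} Cattaneo and Felder extended Kontsevich's formality theorem
\cite{K} to a pair of manifolds $C\subset M$. Their theorem gives an
$L_\infty$-quasiisomorphism from the multivector fields on a formal
neighbourhood of $C$ to the multidifferential operators on
$A=\Gamma(C,\wedge NC)$. If $M$ is Poisson and $C$ is coisotropic, it
yields an $A_\infty$-deformation $(\mu_n)_{n\geq0}$ of $A$ with curvature
$\mu_0=O(\e^2)$. The curvature, or anomaly, prevents one from passing to
cohomology. It can be removed if the second Lie algebroid cohomology
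group of $N^*C$ vanishes. One would like to drop this hypothesis, using
the freedom to change the quasiisomorphism and to add terms of higher
order to the Poisson structure.

We determine how far this is possible. The relative formality theorem
holds with an additional symmetry, see Theorem \ref{t-sym}, and as a
consequence every coisotropic submanifold has a quantisation with
$\mu_0=O(\e^3)$. On the other hand, in every codimension $l\geq2$ there
is a coisotropic submanifold none of whose quantisations has
$\mu_0=O(\e^4)$, see Theorem \ref{t-main}. In codimension at most one
the curvature vanishes for degree reasons.

The examples are graphs of moment maps for the non-abelian Lie algebra
of dimension two, that is, of pairs of functions with $\{h,u\}=u$. This
Lie algebra is rigid enough that a quantisation with small curvature
gives an approximate solution of $[\hat h,\hat u]=\e\hat u$ in the Moyal
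algebra. To a line on which $u$ vanishes to order $j$ such a solution
attaches a polynomial of degree $j$. Zeros of the hamiltonian vector
field of $h$ force arithmetic progressions among its roots, and these
conditions can be incompatible. The simplest case is
\begin{equation}\label{e-example}
h=-\tfrac1{30}\,x(x+2)(x-3)\,\xi,\qquad u=x^8(x-3)\,\xi^3
\end{equation}
on the symplectic plane. Its graph is a coisotropic submanifold of
$\R^4$ which is not a module over any star-product, see Theorem
\ref{t-plane}. A different construction, based on the minimal nilpotent
orbit of $\mathfrak{sp}_4$, shows that even a point may fail to be a
module over every star-product, see Theorem \ref{t-point}.

The closest earlier work is due to Willwacher \cite{Wi}. He computed the
$\e^3$ term of the anomaly for a zero of a Poisson structure on $\R^n$,
and found a zero which does not deform to a character of Kontsevich's
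product. His result allows corrections to the Poisson structure that
vanish at the point, and he asked whether this restriction is needed.
Theorem \ref{t-point} shows that it is not. In flat space the symmetry
of Theorem \ref{t-sym} is the familiar reflection symmetry of
Kontsevich's weights, and for a point in $\R^n$ the bound $O(\e^3)$ is
noted in \cite{Wi,CFFR}. The global bound of \cite{CF}, and of its recent
extension to shifted coisotropics \cite{AM}, is $O(\e^2)$. The existence
of flat quantisations is stated as an open problem in \cite{C}.
Bordemann \cite{B} related the quantisation of a Poisson map to that of
its graph, an idea we use in \ref{s-graph}, and described obstructions
in the symplectic case. The main theorem of the preprint \cite{BGHHW}
asserts that a coisotropic subspace $\R^{n-l}\subset\R^n$, $l\geq2$, is a
module over some star-product. Theorem \ref{t-plane} contradicts this
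assertion, and hence the adapted formality from which it is deduced.

Two questions are not settled here. We do not decide whether the Poisson
algebra of functions on the reduced phase space always has a
star-product obtained by other means. Nor do we decide whether flat
quantisations always exist for $\dim C\leq1$: the proof of Theorem
\ref{t-point} uses the Poisson structure far from the point.

\medskip

\noindent{\bf Conventions.}
Signs and notations are those of \cite{CF}. Poisson structures are real;
their deformations have coefficients in $\K=\R$ or $\mathbb C$.
Star-products are bidifferential, have unit $1$, and obey
$[f,g]=\e\{f,g\}+O(\e^2)$. A function is flat on a set if all its
derivatives, including the function itself, vanish there.

\section{The anomaly of a coisotropic submanifold}

\subsection{Relative formality}\label{s-rft}
Let $C\subset M$ be a submanifold with a fixed tubular neighbourhood and
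let $A=\Gamma(C,\wedge NC)$. Denote by $\cT(A)$ and $\cD(A)$ the
differential graded Lie algebras (DGLAs) of multiderivations and of
multidifferential operators on $A$. The number of arguments of a cochain
is called its arity. By \cite[Section 4.5]{CF} there is an
$L_\infty$-quasiisomorphism $U\colon\cT(A)\to\cD(A)$ such that $U_1$ is
the Hochschild--Kostant--Rosenberg (HKR) map. It is \emph{homogeneous}:
if $\gamma_i$ has arity $p_i$, then $U_n(\gamma_1,\dots,\gamma_n)$ has
arity $m$, where
\begin{equation}\label{e-hom}
m-2=\sum_{i=1}^n(p_i-2).
\end{equation}
A homogeneous morphism extends to the completions $\hat\cT(A)$,
$\hat\cD(A)$ with respect to the arity. The DGLA $\hat\cT(A)$ is
isomorphic to the DGLA $\cT(M,C)$ of multivector fields on the formal
neighbourhood of $C$, and we identify the two. The resulting
quasiisomorphism $\cT(M,C)\to\hat\cD(A)$ is that of the relative
formality theorem \cite[Theorem 4.8]{CF}.

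\subsection{Quantisations and their curvature}
A Poisson structure $\pi$ on $M$ corresponds to a $P_\infty$-structure
$\lambda=(\lambda_n)_{n\geq0}\in\hat\cT(A)$, and $\lambda_0=0$ if $C$ is
coisotropic. By a \emph{quantisation} of $C$ we mean any
$A_\infty$-structure $(\mu_n)_{n\geq0}$ on $A[[\e]]$, given by
multidifferential operators, which deforms the product of $A$ and
induces $\lambda$. Equivalently, it is a Maurer--Cartan element of
$\e\hat\cD(A)[[\e]]$ whose coefficient of $\e$ has cohomology class
$\lambda$. It is \emph{flat} if its curvature $\mu_0\in A^2[[\e]]$
vanishes. The following is the optimal form of \cite[Theorem 3.2]{CF}.

\begin{thm}\label{t-main}
{\rm(i)} Every coisotropic submanifold of a Poisson manifold has a
quantisation such that $\mu_0$ and $\mu_1$ are odd power series in $\e$,
with
\[
\mu_0=O(\e^3),\qquad \mu_1=\e\lambda_1+O(\e^3).
\]

{\rm(ii)} For every $l\geq2$ there is a coisotropic submanifold of
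dimension $4$ and codimension $l$ which has no quantisation with
$\mu_0=O(\e^4)$, for any choice of tubular neighbourhood.
\end{thm}

Part (i) is proved in Section \ref{s-sym} and part (ii) in
\ref{s-triangle}.

\subsection{Curvature and modules}
Let $C$ be an open subset of $\R^m$, embedded as the zero section of
$M=C\times\R^l$, and let $B$ be the algebra of functions on the formal
neighbourhood of $C$. We say that $C$ is a \emph{module modulo $\e^N$} if
there are a star-product $\star$ on $B[[\e]]$ for $\pi$ and a series of
bidifferential operators
\[
f\cdot b=f\,b|_C+O(\e),\qquad f\in C^\infty(C),\quad b\in B,
\]
such that $(f\cdot b)\cdot b'\equiv f\cdot(b\star b')$ modulo $\e^N$. In
this case $f\cdot1\equiv f$, as an invertible idempotent is the identity.
Left modules give the same notion, by passing to the opposite product
and changing the sign of $\e$.

\begin{proposition}\label{p-module}
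If $C$ has a quantisation with $\mu_0=O(\e^N)$, then $C$ is a module
modulo $\e^N$.
\end{proposition}

\begin{proof}
We use the formality theorem for two branes \cite{CFFR}, for the
subspaces $\R^m$ and $\R^{m+l}$ of $\R^{m+l}$. It provides an
$A_\infty$-$A$-$B$-bimodule structure on the space $K$ of functions on
$C$, placed in degree $0$, whose component $K\otimes B\to K$ is the usual
action. It also provides an $L_\infty$-morphism from multivector fields
to the Hochschild complex of the triple $(A,K,B)$, whose projections to
the Hochschild complexes of $A$ and $B$ are the local formality morphisms
$U_A$ of \cite{CF} and $U_B$ of \cite{K}. The theorem is stated for
polynomials. However, for a given number of arguments, each map in it is
a multidifferential operator with constant coefficients followed by a
restriction to a subspace. The identities among these maps therefore
hold for smooth and formal functions too.

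Since $U_A$ is a quasiisomorphism, the given quantisation is gauge
equivalent to the image $\mu'$ under $U_A$ of a formal Poisson structure
$\e\pi+O(\e^2)$. The same formal Poisson structure gives a star-product
on $B[[\e]]$ and deformed bimodule maps
$d^{n,r}\colon A^{\otimes n}\otimes K\otimes B^{\otimes r}\to K[[\e]]$
of degree $1-n-r$.

Let $Q$, $Q'$ be the coderivations of the $\e$-adically completed tensor
coalgebra of $A[1]$ defined by $\mu$, $\mu'$. The gauge equivalence is a
coalgebra automorphism $T=1+O(\e)$ with $Q'T=TQ$. The element $T(1)$ is
group-like, so $T(1)=\sum_na^{\otimes n}$ with $a\in\e A^1[[\e]]$, and
$Q'T(1)=TQ(1)=O(\e^N)$. Set, up to the sign coming from the shift,
\[
f\cdot b=\sum_{n\geq0}d^{n,1}(a,\dots,a,f,b).
\]
The elements $d^{n,r}(a,\dots,a,f,b_1,\dots,b_r)$ have degree $1-r$ and
thus vanish for $r\neq1$. Hence the bimodule relation, evaluated on
$T(1)\otimes f\otimes b\otimes b'$, says that
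$(f\cdot b)\cdot b'-f\cdot(b\star b')$ is linear in $Q'T(1)$. It is
therefore $O(\e^N)$.
\end{proof}

\section{The symmetric relative formality theorem}\label{s-sym}

\subsection{Reversal of arguments}
View a cochain of arity $m$ as a map $\phi\colon A[1]^{\otimes m}\to A[1]$
and put
\[
\tau\phi=(-1)^{m-1}\phi\circ R_m,
\]
where $R_m$ reverses the order of the factors, with Koszul signs. On
coderivations $\tau$ is the conjugation by the antiautomorphism
$\oplus_m(-1)^mR_m$ of the tensor coalgebra, so it preserves the
Gerstenhaber bracket. The product of $A$ is skew-symmetric on $A[1]$ and
is thus fixed. Hence $\tau$ is an involution of the DGLA $\cD(A)$. HKR
cocycles are symmetric on $A[1]$. So the HKR map is equivariant if we
let $\tau$ act as $(-1)^{m-1}$ on multiderivations of arity $m$.

\subsection{An equivariant quasiisomorphism}

\begin{thm}\label{t-sym}
For every submanifold $C\subset M$ there is a homogeneous
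$L_\infty$-quasiisomorphism $U\colon\cT(M,C)\to\hat\cD(A)$ such that
$U_1$ is the HKR map and
\[
\tau U_n(\gamma_1,\dots,\gamma_n)=U_n(\tau\gamma_1,\dots,\tau\gamma_n).
\]
For even $n$ the values of $U_n$ have no component of arity $0$ or $1$.
\end{thm}

\begin{proof}
It suffices to work before completion. Decompose $\cD(A)$ into the image
of the HKR map, the coboundaries, and a complement of the cocycles. This
can be done compatibly with the degree, the arity and $\tau$. Homotopy
transfer gives an $L_\infty$-structure $\ell$ on $\cT(A)$ and morphisms
\[
J\colon(\cT(A),\ell)\to\cD(A),\qquad\Pi\colon\cD(A)\to(\cT(A),\ell),
\]
where $J_1$ is the HKR map and $\Pi_1J_1=1$. They are given by universal
formulas in the bracket and the decomposition, so they commute with
$\tau$. Give a cochain of arity $m$ the weight $m-2$. The differential and
the bracket have weight $1$ and the homotopy has weight $-1$. Thus $J$
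and $\Pi$ have weight $0$, which is condition \eqref{e-hom}.

Let $U^0$ be the morphism of \ref{s-rft}. Then $G=\Pi U^0$ is a
homogeneous $L_\infty$-isomorphism from the Lie algebra $\cT(A)$ to
$(\cT(A),\ell)$, with $G_1=1$. The automorphism $\Theta=G^{-1}\tau G\tau$
of $\cT(A)$ obeys $\Theta_1=1$ and $\tau\Theta\tau=\Theta^{-1}$. On the
symmetric coalgebra $\Theta-1$ is locally nilpotent. Hence
$\Theta^{1/2}=\exp(\frac12\log\Theta)$ is defined and is again a
homogeneous $L_\infty$-automorphism. We have
\[
\tau G\Theta^{1/2}\tau=G\Theta\,\Theta^{-1/2}=G\Theta^{1/2},
\]
so $U=JG\Theta^{1/2}$ is equivariant.

By \eqref{e-hom}, $\tau$ acts on a value of $U_n$ of arity $m$ by the sign
$(-1)^{\sum(p_i-1)}=(-1)^{n+m}$. For $m\leq1$ it acts on all cochains by
$(-1)^{m-1}$. Such a value therefore vanishes if $n$ is even.
\end{proof}

Now add $\sum_{n\geq1}\e^nU_n(\lambda,\dots,\lambda)/n!$ to the product of
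$A$. This is a quantisation in which $\mu_0$ and $\mu_1$ are odd in $\e$,
with linear terms $\e\lambda_0$ and $\e\lambda_1$. As $\lambda_0=0$ for
coisotropic $C$, we obtain Theorem \ref{t-main} (i).

\section{Moment maps without quantisation}

\subsection{The graph of a moment map}\label{s-graph}
Let $P$ be an open subset of the symplectic vector space $\R^{2n}$, with
linear coordinates $z_a$, brackets $\{z_a,z_b\}=\omega_{ab}$ and Moyal
product $*$. Let $h,u\in C^\infty(P)$ obey $\{h,u\}=u$. For $l\geq2$ equip
$\R^l$ with the Poisson structure whose only non-zero bracket of
coordinates is $\{y_2,y_1\}=y_2$. The graph
\[
C=\{y_1=h,\ y_2=u,\ y_3=\dots=y_l=0\}\subset M=P\times\R^l
\]
is coisotropic, since $\{y_2-u,y_1-h\}=y_2-u$. Its normal bundle is
trivial, so Proposition \ref{p-module} applies for any tubular
neighbourhood.

Call a non-empty subset $\Gamma\subset P$ \emph{admissible} if $h$ and $u$
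vanish on $\Gamma$ and there is a smooth homotopy $[0,1]\times P\to P$,
from the identity to a constant map, which sends $[0,1]\times\Gamma$ to
$\Gamma$. Let $\cW$ be the quotient of $C^\infty(P)$ by the functions that
are flat on $\Gamma$. The homotopy operator on differential forms
preserves flatness on $\Gamma$. Hence the de Rham complex with
coefficients in $\cW$ has cohomology $\K$, in degree $0$.

\begin{proposition}\label{p-moment}
Let $\Gamma$ be admissible. If $C$ is a module modulo $\e^N$, there are
$\hat h=h+O(\e)$ and $\hat u=u+O(\e)$ in $\cW[[\e]]$ such that
\begin{equation}\label{e-qmm}
\hat h*\hat u-\hat u*\hat h\equiv\e\hat u\mod\e^N.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cO$ be the quotient of $C^\infty(M)$ by the functions that are flat
on $\Gamma\times0\subset C$. By Borel's lemma $\cO$ is a quotient of $B$
and is isomorphic to $\cW[[y_1,\dots,y_l]]$. The star-product and the
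action are bidifferential, so they descend to $\cO$ and $\cW$.

We first lift $z_a,y_1,y_2$ to elements of $(\cO[[\e]],\star)$ such that
\[
[Z_a,Z_b]=\e\omega_{ab},\qquad[Z_a,Y_i]=0,\qquad[Y_2,Y_1]=\e Y_2.
\]
Let $\mathfrak a$ be the Lie algebra spanned by $y_1,y_2$. Then
$\mathfrak l=\R^{2n}\oplus\mathfrak a$ acts on $\cO$ by hamiltonian vector
fields. Suppose that the relations hold modulo $\e^{r+1}$, $r\geq1$. By the
Jacobi identity the coefficient of $\e^{r+1}$ in their defect is a
$2$-cocycle of $\mathfrak l$ with values in $\cO$. Changing the lifts at
order $\e^r$ adds an arbitrary coboundary. The cochain complex of
$\R^{2n}$ is the de Rham complex above, so
$H^2(\mathfrak l,\cO)=H^2(\mathfrak a,\K[[y]])$. This is the cokernel of
\[
(f_1,f_2)\mapsto y_2\,\partial_{y_1}f_1+(y_2\,\partial_{y_2}-1)f_2.
\]
The first term gives all monomials of degree one in $y_2$ and the second
gives all others. The cokernel thus vanishes and the lifts exist.

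The operators $f\mapsto f\cdot Z_a$ and $f\mapsto f*z_a$ are series of
differential operators on $\cW$. They agree modulo $\e$ and have the same
commutators modulo $\e^N$. If they differ by $\e^rD_a+O(\e^{r+1})$ with
$r<N$, then $[z_a,D_b]=[z_b,D_a]$. On total symbols, which are polynomials
in dual variables $\zeta_a$, the commutator with $z_a$ acts as
$-\partial/\partial\zeta_a$. By the polynomial Poincar\'e lemma
$D_a=[z_a,D]$ for a differential operator $D$, and conjugating the action
by $1+\e^rD$ removes the difference at this order. So we may assume that
$f\cdot Z_a\equiv f*z_a$ modulo $\e^N$.

An operator commuting with these right multiplications modulo $\e^N$ is a
left multiplication modulo $\e^N$. Indeed its lowest coefficient commutes
with all $z_a$ and is thus a function; we subtract the corresponding left
multiplication and repeat. Therefore $f\cdot Y_1\equiv\hat h*f$ and
$f\cdot Y_2\equiv\hat u*f$, and \eqref{e-qmm} is the relation
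$[Y_2,Y_1]=\e Y_2$.
\end{proof}

\subsection{The polynomial of a segment}
Let $I$ be a compact segment in the symplectic plane. Choose affine
coordinates with $\{\xi,x\}=1$ and $\xi=0$ on $I$. Suppose that
$\{h,u\}=u$ near $I$. We say that $I$ has \emph{multiplicity} $j\geq1$ if
\[
h=\eta(x)\xi+O(\xi^2),\qquad u=g(x)\xi^j+O(\xi^{j+1}),
\]
and all zeros of $g$ on $I$ have finite order. In this case
\begin{equation}\label{e-ode}
\eta g'-j\eta'g=g,
\end{equation}
so $g$ can vanish only at zeros of $\eta$. A zero of $\eta$ at which $g$
has order $i\geq0$ is called a \emph{point of type $i$}. At such a point
\eqref{e-ode} gives $(i-j)\eta'=1$.

Fix $k\geq1$ and a solution $\hat h,\hat u$ of \eqref{e-qmm} with
$N=k+2$, modulo functions that are flat on the segments under
consideration. We allow the terms of positive order in $\e$ to be formal
power series in further Darboux coordinates $w$, which also enter the
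Moyal product. For monic polynomials of the same degree we write
$p\sim q$ if their $k+1$ leading coefficients agree. Set
\[
\beta_n(t)=\prod_{m=0}^{n-1}\Bigl(t+\frac mn\Bigr).
\]

\begin{lemma}\label{l-segment}
To each segment $I$ of multiplicity $j$ containing a point of type $0$
one can attach a monic polynomial $p_I\in\K[t]$ of degree $j$ with the
following properties.

{\rm(a)} For each point of type $i<j$ on $I$ there are a constant $c$ and
a monic polynomial $q$ of degree $i$ such that
$p_I(t)\sim\beta_{j-i}(t-c)\,q(t)$.

{\rm(b)} If this point also lies on a transversal segment $I'$ of
multiplicity $i$ containing a point of type $0$, one can take $q=p_{I'}$.
\end{lemma}

\begin{proof}
We use twice the following remark. If $F\in C^\infty(I)$ and
$F/(g\eta^m)$ is locally constant away from the zeros of $\eta$, then it
is constant. This follows by comparing Taylor series at these zeros,
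where $g\eta^m$ has finite order.

Expand in $C^\infty(I)[[\xi,w,\e]]$ and compute modulo $\e^{k+1}$, so that
$\e^{-1}[\hat h,\hat u]=\hat u$. Give $x$ the weight $0$, the $w$ the
weight $\frac12$, and $\xi,\e$ the weight $1$. The Moyal product is
homogeneous. The part of lowest weight of $\hat h$ is
$h^\circ=\eta\xi+\e c_0(x)$, which does not involve $w$. The part of lowest
weight of $\hat u$ is then fixed by $\e^{-1}[h^\circ,\cdot\,]$, and so is
its coefficient of each monomial in $w$.

Suppose that this lowest weight is less than $j$. Taking the lowest power
of $\e$ in such a coefficient, we get $f(x)\xi^s\neq0$ with $s<j$ and
$\eta f'-s\eta'f=f$. By \eqref{e-ode} and the remark, $f\eta^{j-s}/g$ is
constant. It vanishes at the point of type $0$, a contradiction. So the
lowest weight is $j$. Let $u^\circ=g\xi^j+O(\e)$ be the part of $\hat u$ of
weight $j$ at $w=0$. There is a unique expansion
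\[
u^\circ=\sum_{r=0}^{\min(j,k)}\e^r\phi_r*(h^\circ)^{*(j-r)},\qquad
\phi_r\in C^\infty(I)[\eta^{-1}],\quad\phi_0=g/\eta^j.
\]
As $\e^{-1}[h^\circ,\phi_r]=\eta\phi_r'$, we have $\eta\phi_r'=\phi_r$. By
the remark, $\phi_r$ is a constant multiple of $\phi_0$. Thus
\begin{equation}\label{e-p}
u^\circ=\phi_0*\e^jp_I(h^\circ/\e)
\end{equation}
for a monic polynomial $p_I$, evaluated with the product $*$. Up to
$\sim$ it does not depend on the affine coordinates, since adding a
multiple of $\xi$ to $x$ only affects terms of higher weight.

Now centre the coordinates at a point of any type $i$, and let $n=j-i$.
Expand \eqref{e-p} in Laurent series in $x$ and use the grading
$\deg x=1$, $\deg\xi=-1$, $\deg\e=0$, which is also preserved by $*$. The
part of lowest degree of $h^\circ$ is $h^\bullet=-x\xi/n+\e c_0(0)$, and
that of $\phi_0$ is $\gamma x^{-n}$ with $\gamma\neq0$. Let $u^\bullet$ be
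the sum of the terms of the form $\e^rx^{i-r}\xi^{j-r}$ in the Taylor
series of $\hat u$. The part of degree $-n$ of \eqref{e-p} is
\begin{equation}\label{e-bullet}
u^\bullet=\gamma\,x^{-n}*\e^jp_I(h^\bullet/\e).
\end{equation}
Let $n>0$. Since $u^\bullet$ contains no negative powers of $x$, successive
subtraction of leading terms gives
\[
u^\bullet=\gamma'\,\xi^n*\e^iq(h^\bullet/\e),
\]
with $q$ monic of degree $i$ and $\gamma'\neq0$. Multiply both expressions
on the left by $x^n$. The classical identity
\[
x^n*\xi^n=\prod_{m=0}^{n-1}(x*\xi-m\e)=(-n\e)^n\beta_n(h^\bullet/\e-c),
\]
in which $c$ is a constant, gives (a).

For (b) choose the coordinates so that $x=0$ on $I'$. Then $(\xi,-x)$ are
coordinates adapted to $I'$, and the formula for $h^\bullet$ shows that
the point has type $j$ on $I'$. The expressions $h^\bullet$ and $u^\bullet$
are the same for both segments. Equation \eqref{e-bullet} for $I'$ reads
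$u^\bullet=\gamma''\xi^n*\e^ip_{I'}(h^\bullet/\e)$. Hence $q\sim p_{I'}$.
\end{proof}

\subsection{A polynomial example}

\begin{thm}\label{t-plane}
For $l\geq2$ let $C\subset\R^2\times\R^l$ be the graph of the functions
\eqref{e-example}. Then $C$ is coisotropic and is not a module modulo
$\e^5$. In particular it has no flat quantisation and is not a module
over any star-product.
\end{thm}

\begin{proof}
With $\eta=-\frac1{30}x(x+2)(x-3)$ and $g=x^8(x-3)$ we have
\[
\eta g'/g-3\eta'=-\tfrac1{30}(9x^2-6x-48)+\tfrac1{30}(9x^2-6x-18)=1,
\]
so $\{h,u\}=u$. The line $\xi=0$ is admissible. The segment $I=[-2,3]$ on
it has multiplicity $3$, and its ends have types $0$ and $1$. If $C$ were
a module modulo $\e^5$, Proposition \ref{p-moment} and Lemma
\ref{l-segment} with $k=3$ would give
\[
p_I(t)=\beta_3(t-c)=\beta_2(t-c')\,q(t).
\]
But no two roots of $\beta_3$ differ by $\frac12$.
\end{proof}

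In the coordinates $x,\xi,y_1-h,y_2-u,y_3,\dots,y_l$ the submanifold $C$
is a linear subspace and the Poisson structure is polynomial.

\subsection{An obstruction at third order}\label{s-triangle}
Here we prove Theorem \ref{t-main} (ii). With $k=2$ we need three
segments. Let $\Delta$ be the boundary of a triangle in the plane, with
sides $I_1,I_2,I_3$ and vertices $v_{ij}=I_i\cap I_j$.

\begin{lemma}\label{l-triangle}
There are functions with $\{h,u\}=u$ on a neighbourhood $P_0$ of $\Delta$
such that $I_j$ has multiplicity $j$ and contains a point of type $0$, and
$v_{ij}$ has type $i$ on $I_j$.
\end{lemma}

\begin{proof}
Near $I_j$ choose a function $x_j$ which restricts to an affine parameter
on $I_j$ and which, near each end $v_{ij}$, is affine and constant on
$I_i$. Let $\xi_j$ be the solution of $\{\xi_j,x_j\}=1$ that vanishes on the
line through $I_j$. Mark points on each side, including both ends, and
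label them in order by
\[
I_1\colon\ 2,0,3;\qquad I_2\colon\ 1,4,0,3;\qquad I_3\colon\ 1,4,0,4,2,
\]
so that $v_{ij}$ has the label $i$ on $I_j$. The sign of $i-j$ alternates
along $I_j$. So there is a function $\eta_j(x_j)$ which vanishes only at
the marked points and equals $(x_j-a)/(i-j)$ near a point $x_j=a$ with
label $i$. Near such a point \eqref{e-ode} has the solution $(x_j-a)^i$.
Hence it has a smooth solution $g_j$ on all of $I_j$ for which the labels
are the types. Set $h_j=\eta_j\xi_j$ and $u_j=g_j\xi_j^j$.

Near $v_{ij}$ the coordinates are related by
$x_j-x_j(v_{ij})=\nu\xi_i$ and $x_i-x_i(v_{ij})=-\nu\xi_j$ for a constant
$\nu$. Thus $h_i=h_j$ there, and $u_i/u_j$ is a constant. The interior
labels are even, so we can take each $u_j$ positive on the inner side of
$I_j$. The three constants $u_1/u_2$, $u_2/u_3$, $u_3/u_1$ are then
positive. Between marked points $g_1=\eta_1\exp\int dx_1/\eta_1$, and
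$\eta_1$ takes both signs. By decreasing $|\eta_1|$ on a small interval
away from the marked points, we can therefore multiply the product of the
three constants by any positive number. We make it equal to $1$. After
rescaling, the $u_j$ agree near the vertices, and the pairs $(h_j,u_j)$
glue.
\end{proof}

The set $\Delta$ is not admissible, so we add two Darboux coordinates
$s,s'$. Let $\chi(s)$ be a smooth function equal to $0$ for $s\leq0$ and to
$1$ for $s\geq1$. In $\R^4$ put
\[
P=(P_0\times\R^2)\cup\{s<0\},\qquad
\Gamma=(\Delta\times\R^2)\cup\{s<0\}.
\]
The functions $\tilde h=\chi(s)h$ and $\tilde u=\chi(s-1)u$ extend by zero
to $P$ and obey $\{\tilde h,\tilde u\}=\tilde u$. The set $\Gamma$ is
admissible: first move $s$ linearly down to $-1-s^2$, then contract the
half-space $s<0$. Let $C\subset P\times\R^l$ be the graph of
$(\tilde h,\tilde u)$.

Suppose that $C$ has a quantisation with $\mu_0=O(\e^4)$. Propositions
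\ref{p-module} and \ref{p-moment} give a solution of \eqref{e-qmm} with
$N=4$. Expand it in $w=(s-3,s')$ and apply Lemma \ref{l-segment} with
$k=2$. Write $p_j=p_{I_j}$. The vertices $v_{12}$ and $v_{23}$ give numbers
$\alpha_1,\alpha_2,\alpha_3$ with
\[
p_1=t-\alpha_1,\quad p_2=(t-\alpha_1)(t-\alpha_2),\quad
p_3\sim(t-\alpha_1)(t-\alpha_2)(t-\alpha_3).
\]
The point of type $0$ on $I_2$ gives $\alpha_1-\alpha_2=\pm\frac12$. The
vertex $v_{13}$ shows that
\[
(t-\alpha_1)\bigl((t-\alpha_2)(t-\alpha_3)-\beta_2(t-c)\bigr)
\]
is constant, hence zero, for some $c$. So $\alpha_2-\alpha_3=\pm\frac12$,
and
\[
\sum_{a<b}(\alpha_a-\alpha_b)^2\in\{\tfrac12,\tfrac32\}.
\]
This sum depends only on the three leading coefficients of $p_3$. The
point of type $0$ on $I_3$ gives $p_3\sim\beta_3(t-c')$, so the sum equals
$\frac19+\frac19+\frac49=\frac23$. This contradiction completes the proof
of Theorem \ref{t-main}.

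\medskip\noindent{\bf Remark.} The components $U_1$, $U_2$ in Theorem
\ref{t-sym} send elements without a term of arity $0$ to elements of the
same kind. For the pair just constructed, no $L_\infty$-morphism extending
the HKR map has this property for $U_1$, $U_2$ and $U_3$, since it would
give a quantisation with $\mu_0=O(\e^4)$.

\section{Zeros of Poisson structures}

A point $o$ is coisotropic if $\pi(o)=0$. A \emph{character at $o$} of a
star-product on $M$ is a $\K[[\e]]$-algebra homomorphism
$\rho\colon C^\infty(M)[[\e]]\to\K[[\e]]$ with $\rho(f)=f(o)+O(\e)$.

\begin{thm}\label{t-point}
There is a smooth Poisson structure on $\R^{33}$ with a zero at which none
of its star-products has a character.
\end{thm}

The idea is as follows. A character requires a deformation of $\pi$ which
destroys the zero. Such a deformation also destroys an adjacent symplectic
leaf. We give this leaf a holonomy which forces it to persist.

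\subsection{A necessary condition}
Let $\pi$ be a Poisson structure on $\R^n$ vanishing at $0$. Let
$\kappa^{kl}$ be the Killing form of the Lie algebra defined by its linear
part, and set $F^{ij}=\kappa^{kl}\partial_k\partial_l\pi^{ij}(0)$. The next
lemma is a reformulation of Willwacher's computation.

\begin{lemma}\label{l-W}
If a star-product for $\pi$ has a character at $0$, there is a formal
Poisson structure $\pi_\e=\pi+\e\pi_1+\e^2\pi_2+\cdots$ with $\pi_1(0)=0$
and $\pi_2(0)=cF$, where $c$ is a non-zero universal constant.
\end{lemma}

\begin{proof}
By Kontsevich's classification \cite{K} we may assume that $\star$ is the
Kontsevich product of some $\e\pi_\e$. His formula is translation
invariant, so after a translation of order $\e$ we have $\rho(x^i)=0$. Let
$B_r$ be the coefficients of the Kontsevich product of $\e\pi$. By the
parity of the formula,
\begin{align*}
\tfrac12(x^i\star f+f\star x^i)&=x^if+\e^2B_2(x^i,f)+O(\e^3),\\
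[x^i,x^j]&=\e\pi_\e^{ij}+2\e^3B_3(x^i,x^j)+O(\e^4).
\end{align*}
The character vanishes on both left-hand sides. The first equation gives
$\rho(f)=f(0)+\e^2\rho_2(f)+O(\e^3)$, where $\rho_2$ depends only on $\pi$.
The second gives $\pi_1(0)=0$ and
\[
-\pi_2^{ij}(0)=\rho_2(\pi^{ij})+2B_3(x^i,x^j)(0).
\]
The right-hand side is the third order anomaly of $\pi$, denoted by
$2A_3^{ij}$ in \cite{Wi}. It is shown there that it is the contribution of
a single wheel graph, whose operator is $F^{ij}$ and whose weight is
non-zero \cite[Section 3 and Appendix B]{Wi}.
\end{proof}

\subsection{The local model}
Let $\mathfrak s=\mathfrak{sp}_4(\R)$. On $\mathfrak s^*$ we use linear
coordinates $x_{\alpha\beta}=x_{\beta\alpha}$, $1\leq\alpha,\beta\leq4$,
with the brackets of the monomials $z_\alpha z_\beta$ on the symplectic
space with $\{z_1,z_2\}=\{z_3,z_4\}=1$. The quadratic Casimir function is
\[
\Psi=x_{11}x_{22}-x_{12}^2+2(x_{13}x_{24}-x_{14}x_{23})+\delta,\qquad
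\delta=x_{33}x_{44}-x_{34}^2.
\]
Let $e$ be the point with $x_{11}=1$ and all other coordinates zero. Its
orbit has dimension $4$, and
\[
S=\{x_{11}=1,\ x_{12}=x_{13}=x_{14}=0\}
\]
is a transversal to it. We equip $S$ with the Dirac bracket. As
$\Psi|_S=x_{22}+\delta$, the functions $\Psi$, $a=x_{23}$, $b=x_{24}$,
$x_{33},x_{34},x_{44}$ are coordinates on $S$. The function $\Psi$ is a
Casimir. The last three span an $\mathfrak{sl}_2$ whose flows preserve $S$,
so their brackets are unchanged, and $a,b$ span its standard
representation. On $S$ the constraint matrix consists of the blocks
$\{x_{11},x_{12}\}=2$ and $\{x_{13},x_{14}\}=1$, and $x_{11}$ commutes with
$a$ and $b$. Hence the remaining Dirac bracket is
\begin{align*}
\{a,b\}_S&=\{a,b\}-\{a,x_{13}\}\{b,x_{14}\}+\{a,x_{14}\}\{b,x_{13}\}\\
&=x_{22}-\delta=\Psi-2\delta.
\end{align*}

Consider the Poisson submanifold
\[
X=\{(x,x')\in\mathfrak s^*\times S\,|\,\Psi(x)=\Psi(x')\}\simeq\R^{15}.
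\]
Its coordinates are the $x_{\alpha\beta}$ and
$a',b',x'_{33},x'_{34},x'_{44}$, and
\begin{equation}\label{e-ab}
\{a',b'\}=\Psi(x)-2\delta'.
\end{equation}
The point $o=(0,e)$ is a zero, with Lie algebra
$\mathfrak s\oplus(\mathfrak{sl}_2\ltimes\R^2)$. The Killing form is $6$
times the trace form of the defining representation on $\mathfrak s$, and
$4+1$ times the trace form on $\mathfrak{sl}_2$. Since
$\mathrm{tr}(x_{12}^2)=\mathrm{tr}(x_{34}^2)=2$, the functions $\Psi$ and
$\delta$ are $-2$ times the Casimir elements of these trace forms. Therefore
\begin{equation}\label{e-F}
F(da',db')=-4\,(6\cdot10-2\cdot5\cdot3)\neq0.
\end{equation}

Let $\gamma(t)=(te,e)$, $0\leq t\leq1$. For $t>0$ this path lies in a
symplectic leaf of dimension $4$. The transversal to the leaf at
$o_1=\gamma(1)$ is $\Sigma=X\cap(S\times S)$. The exchange $\sigma$ of the
two factors is a Poisson automorphism of $\Sigma$ fixing $o_1$.

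\subsection{A leaf with holonomy}\label{s-hol}
Let $X'$ be the quotient of the product of symplectic $\R^4$ and $\Sigma$ by
$\mathbb Z$, where the generator acts by a translation $v\neq0$ on $\R^4$ and
by $\sigma$ on $\Sigma$. Let $\gamma'$ be the circle in $X'$ covered by
$\R v\times o_1$. Weinstein's splitting theorem \cite{We} identifies a
neighbourhood of $o_1$ in $X$ with a neighbourhood of $(0,o_1)$ in $X'$. Take
$v$ not tangent to $\gamma$, so that the two curves meet only at $o_1$ in a
small closed ball $V$. Choose neighbourhoods $W$ of $\gamma$ and $W'$ of
$\gamma'$ whose closures do not meet on $\partial V$. Gluing them along
$W\cap W'\cap V$ gives a Hausdorff Poisson manifold. In it let $Y$ be a
neighbourhood of $\gamma\cup\gamma'$ that deformation retracts to $\gamma'$.

Embed $Y$ as a closed submanifold of $\R^{33}$. The normal bundle has rank
$18$, and vector bundles over a circle are classified by rank and
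orientability. So the normal bundle is isomorphic to a flat bundle with
fibre $(\mathfrak{so}_3^*)^6$, whose holonomy is either trivial or the
exchange of two factors. Its total space is locally a product of Poisson
manifolds, and the squared norm on the fibres is a Casimir function. Embed
it as a tubular neighbourhood so that the unit disc bundle is closed in
$\R^{33}$. Multiply the Poisson structure by a function of the norm which is
$1$ near the zero section and is supported in this disc bundle, and extend
by zero. We obtain a Poisson structure $\pi$ on $\R^{33}$. Near $\gamma$ it
is that of $X\times(\mathfrak{so}_3^*)^6$, and \eqref{e-F} still holds.

Let $L$ be the leaf through $o_1$. The isotropy Lie algebra at $o_1$ is
\[
\mathfrak g=\bigl((\mathfrak{sl}_2\oplus\mathfrak{sl}_2)\ltimes
\mathfrak h\bigr)\oplus\mathfrak{so}_3^6,
\]
where $\mathfrak h$ is the Heisenberg algebra with $[a,b]=[a',b']=\Psi$. It
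is perfect. By the Hochschild--Serre theorem, $H^2(\mathfrak g)$ is computed
by the cochains on $\mathfrak h$ invariant under the Levi factor. So it is
spanned by $a^*\wedge b^*$ and $a'^*\wedge b'^*$, whose sum is a coboundary.
Hence $\sigma$ acts on $H^2(\mathfrak g)$ as $-1$. Cutting off the linear
hamiltonian that generates $v$, we get a compactly supported hamiltonian
whose time one flow fixes $o_1$ and acts on $H^2(\mathfrak g)$ as $-1$.

\subsection{Persistence of the leaf}
Let $\pi_\e=\pi+\e\pi_1+\cdots$ be any formal Poisson structure on
$\R^{33}$. Near $\gamma$ split the coordinates into
$c=(x_{11},x_{12},x_{13},x_{14})$ and the remaining ones, denoted by $n$.
At $\gamma(t)$ the blocks of $\pi$ are $\pi^{nn}=0$, $\pi^{nc}=0$ and
$\pi^{cc}=tJ$, with $J$ invertible. Near $\gamma(t)$, $t>0$, put
\[
\bar\pi_\e=\pi_\e^{nn}-\pi_\e^{nc}(\pi_\e^{cc})^{-1}\pi_\e^{cn}.
\]
On a level set of $c$ this is the Dirac bracket of $\pi_\e$. Say that a
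formal point $m_\e=m+\e m_1+\cdots$ over $m\in L$ has \emph{order $k$} if
$\wedge^3\pi_\e(m_\e)=O(\e^k)$. For $m=\gamma(t)$ this is equivalent to
$\bar\pi_\e(m_\e)=O(\e^k)$.

\begin{lemma}\label{l-leaf}
For $0<t\leq1$ and $k\geq1$ there is a formal point of order $k$ over
$\gamma(t)$ at which $c=c(\gamma(t))$.
\end{lemma}

\begin{proof}
Hamiltonian flows of $\pi_\e$ act on formal points and preserve the order.
Modulo $\e$ they act transitively on $L$. The flows of the functions $c$,
for times $O(\e)$, move any formal point over $\gamma(t)$ into the level set
of $c$ through $\gamma(t)$. So it suffices to find formal points of every
order over $o_1$. We use induction, the case $k=1$ being trivial.

Let $m_\e$ have order $k$ and write
$\bar\pi_\e(m_\e)=\e^k\theta+O(\e^{k+1})$ with
$\theta\in\wedge^2\mathfrak g^*$. Then
\[
\wedge^3\pi_\e(m_\e)=3\e^k\,\pi(o_1)\wedge\pi(o_1)\wedge\theta+O(\e^{k+1}).
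\]
Thus $\theta$ is defined independently of coordinates, and is unchanged by
flows for times $O(\e)$. We may therefore assume that $m_\e$ lies in the
level set of $c$. The Jacobi identity for $\bar\pi_\e$ at $m_\e$ shows that
$\theta$ is a cocycle.

Suppose that two such points first differ by $\e^rv$, with
$v\in\mathfrak g^*$. The values of $\bar\pi_\e$ at these points differ at order
$\e^r$ by the coboundary $v([\cdot,\cdot])$. It is non-zero, as $\mathfrak g$
is perfect. Hence $r\geq k$, and the class of $\theta$ in $H^2(\mathfrak g)$
does not depend on $m_\e$. Applying the time one flow, for $\pi_\e$, of the
hamiltonian of \ref{s-hol}, we see that this class equals its opposite. So
$\theta$ is a coboundary, and a correction of $m_\e$ at order $\e^k$ gives a
point of order $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-point}]
We may choose the global coordinates on $\R^{33}$ so that near $o$ they are
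the coordinates $(c,n)$. Suppose that a star-product has a character at $o$.
By Lemma \ref{l-W} and \eqref{e-F} there is a $\pi_\e$ with $\pi_1(o)=0$ and
$\pi_2^{a'b'}(o)\neq0$. Let $\gamma(t)+\e m_1+\e^2m_2+\cdots$ be a formal
point of order $3$ as in Lemma \ref{l-leaf}, and let $t\to0$.

For a vector $v$ in the $n$-directions put
$\Lambda_tv=\partial_v\pi^{nn}(\gamma(t))$. At $o$ the coordinates $n$ span
the Lie subalgebra
\[
(\mathfrak{sl}_2\ltimes\mathfrak h_3)\oplus(\mathfrak{sl}_2\ltimes\R^2)
\oplus\mathfrak{so}_3^6,
\]
where $\mathfrak h_3$ is the Heisenberg algebra spanned by $a,b,x_{22}$. This
subalgebra is perfect. So $\Lambda_0$ is injective, and $\Lambda_t$ has a
bounded left inverse for small $t$.

The coefficient of $\e$ in $\bar\pi_\e(m_\e)$ gives
$\Lambda_tm_1+\pi_1^{nn}(\gamma(t))=0$. Since $\pi_1(o)=0$, we get
$m_1=O(t)$. The coefficient of $\e$ in $\pi_\e^{nc}(m_\e)$ is then also $O(t)$,
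so the second term of $\bar\pi_\e$ contributes
$O(t)\,t^{-1}O(t)$ at order $\e^2$. The terms
$\partial_{m_1}\pi_1^{nn}$ and $\frac12\partial_{m_1}^2\pi^{nn}$ are $O(t)$ as
well. Hence the coefficient of $\e^2$ gives
\[
\Lambda_tm_2+\pi_2^{nn}(\gamma(t))=O(t).
\]
In particular $m_2$ is bounded. By \eqref{e-ab}, the $(a',b')$ component of
$\Lambda_t$ is $t\,dx_{22}$. Passing to the limit in this component we find
$\pi_2^{a'b'}(o)=0$, a contradiction.
\end{proof}

\end{document}
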